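\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Local minimisers of the perimeter in convex domains:\\ singularities in dimension eight and annuli in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider sets which locally minimise the relative perimeter, at fixed volume, in a smooth convex domain of $\R^N$. Their interfaces are smooth up to the boundary when $N\leq 7$, and Sternberg and Zumbrun conjectured that convexity should improve on this. We prove that the critical dimension does not change: for every $N\geq 8$ there is a strict local minimiser whose interface has a conical singularity at a boundary point. In even dimensions, and in particular in $\R^8$, the domain can be taken uniformly convex.

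We then turn to the topology of the interface. We construct a smooth uniformly convex domain of $\R^3$ containing a strict local minimiser whose interface is an annulus, together with analogues in all higher dimensions. Hence a stable constant mean curvature surface with free boundary in a convex body need not be a disc.
\end{abstract}

\tableofcontents

\section{Introduction and background}

\subsection{Context and main results}

Let $\Omega\subset\R^N$ be a bounded domain with smooth boundary, and write $P(F)$ for the perimeter of a set $F\subset\Omega$ relative to $\Omega$. A set $E$ is a \emph{local minimiser} if there is $\delta>0$ such that
\begin{equation*}
P(E)\leq P(F)\qquad\text{whenever}\quad |F|=|E|\quad\text{and}\quad |F\triangle E|<\delta .
\end{equation*}
It is a \emph{strict} local minimiser if equality forces $|F\triangle E|=0$. The interface $\Sigma=\partial E\cap\Omega$ of a local minimiser has constant mean curvature and meets $\partial\Omega$ orthogonally. By work of Gonzalez--Massari--Tamanini \cite{GMT} in the interior, and of Gr\"uter \cite{Gr} and Gr\"uter--Jost \cite{GJ} at the boundary, $\overline\Sigma$ is smooth outside a closed set of dimension at most $N-8$. In particular it is smooth if $N\leq 7$.

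Convexity of $\Omega$ makes stability a much stronger condition. Sternberg--Zumbrun \cite{SZ98,SZ99} showed that $\Sigma$ is connected when $\Omega$ is strictly convex, and that the Simons cone is unstable in a ball. They conjectured that convexity should exclude the singularities which occur in the Plateau problem; see \cite{SZ17} and the discussion by Jerison \cite{Je}. Wang--Xia \cite{WX} confirmed this for the ball in every dimension. On the other hand, the Simons cone is a local minimiser in certain \emph{non-convex} domains close to a ball \cite{SZ17}, and singular isoperimetric regions in closed Riemannian manifolds were constructed by Niu \cite{Niu} and Marshall-Stevens--Niu \cite{MN1,MN2}.

Our first result shows that the dimension up to which $\overline\Sigma$ must be smooth is the same for convex domains as for arbitrary ones. We call a domain \emph{uniformly convex} if all the principal curvatures of its boundary are positive.

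\begin{thm}\label{thm: singular}
Let $p,q\geq 4$ and $N=p+q$. There exist a bounded convex domain $\Omega\subset\R^p\times\R^q$ with $C^\infty$ boundary, with $0\in\partial\Omega$, and a strict local minimiser $E\subset\Omega$ whose interface $\Sigma$ has the following properties:
\begin{enumerate}
\item $\overline\Sigma\setminus\{0\}$ is a smooth hypersurface with boundary.
\item The tangent cone of $\overline\Sigma$ at $0$ is the singular cone
\begin{equation*}
\big\{(x,y)\in\R^p\times\R^q \mid (q-1)|x|^2=(p-1)|y|^2,\ x_1\geq 0\big\}.
\end{equation*}
\end{enumerate}
If $p=q$, then $\Omega$ can moreover be chosen uniformly convex.
\end{thm}

Our second result concerns the topology of $\Sigma$. For global minimisers in a convex body of $\R^3$ the interface is expected to be a disc (see \cite{Ros05}), and indeed a Lipschitz graph \cite[Conjecture 2.3]{Je}. The classical bounds in this direction use only stability. Ros--Vergasta \cite{RV} bounded the genus and the number of boundary components of a stable surface in a convex domain, and their bounds were refined by Ros \cite{Ros08} and, under a pinching condition on $\partial\Omega$, by Nunes \cite{Nu}. In a ball, every stable surface is a disc \cite{RV,Nu}. These results leave open whether the same is true in every convex body. We show that it is not.

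\begin{thm}\label{thm: annulus}
For every $N\geq 3$ there exist a smooth, bounded, uniformly convex domain $\Omega\subset\R^N$ and a strict local minimiser $E\subset\Omega$ such that $\overline\Sigma$ is smooth, strictly stable, and diffeomorphic to $\Sp^{N-2}\times[0,1]$. This hypersurface is not a Lipschitz graph in any direction.
\end{thm}

\begin{rem}
Both theorems start in the least possible dimension, but their scope has two limits. The singular point in Theorem \ref{thm: singular} lies on $\partial\Omega$, so it is regularity up to the boundary that fails; we make no claim about interior singularities. Moreover, our sets are local minimisers, and we do not claim that they minimise globally. Thus Theorem \ref{thm: annulus} does not decide the disc problem for global minimisers. It shows that this problem cannot be solved by stability arguments alone.
\end{rem}

Let us describe the idea of the proofs. Let $Q$ be the second variation form of $\Sigma$, let $\nu$ be its unit normal, and let $\II$ be the second fundamental form of $\partial\Omega$. The normal components $\nu_i=\langle\nu,e_i\rangle$ of the translations satisfy
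\begin{equation}\label{eq: trace}
\sum_{i=1}^N Q(\nu_i)=-\int_{\partial\Sigma}\II(\nu,\nu)\leq 0 .
\end{equation}
This is the usual source of instability in convex domains. If all the $\nu_i$ have mean zero, it excludes strict stability. However, \eqref{eq: trace} only controls a trace. If one of the $\nu_i$ has non-zero mean, then it is not an admissible variation, and it may carry all of the negativity while the others become stable.

In both constructions we start from a model in which the admissible translations are exactly the zero modes: half of a quadratic cone for Theorem \ref{thm: singular}, and a cylinder in a slab for Theorem \ref{thm: annulus}. We deform the hypersurface and its boundary so that these modes become positive. Only then do we build a convex domain around the hypersurface, with $\II(\nu,\nu)$ so small that positivity survives. For the cone two deformations are needed. Moving the boundary stabilises the translations in $\R^p$, and a small mean curvature passes part of this gain on to the translations in $\R^q$. The gain is of first order in the size of the deformation, while convexity only costs a term of second order.

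\paragraph{Organisation of the paper.}
\begin{itemize}
\item Section \ref{subsec: background} fixes the notation and states the results that we quote.
\item Section \ref{sec: criterion} proves that strict stability implies strict local minimality, allowing for a conical point on the boundary.
\item Section \ref{sec: cones} studies the quadratic cones, their deformations with constant mean curvature, and the zero modes of the model.
\item Section \ref{sec: singular} constructs the domain and proves Theorem \ref{thm: singular}.
\item Section \ref{sec: annuli} proves Theorem \ref{thm: annulus}. It is independent of Sections \ref{sec: cones} and \ref{sec: singular}.
\end{itemize}

\subsection{Background}\label{subsec: background}

\subsubsection{Critical sets and stability}

We denote by $n$ the outer unit normal of $\partial\Omega$, and choose the sign of $\II$ so that $\II\geq0$ for convex domains. The letters $c,C$ denote positive constants which may change from line to line.

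We treat two cases together. In the \emph{smooth case} we put $\widehat\Omega=\overline\Omega$ and $r\equiv1$. In the \emph{conical case} we have $0\in\partial\Omega$, we put $r=|X|$ for $X\in\R^N$, and $\widehat\Omega$ is the closure of $\Omega$ in the space $[0,\infty)\times\Sp^{N-1}$ of polar coordinates. This is a compact manifold with corners. Its two faces are the hemisphere $\{r=0\}$ and the lift of $\partial\Omega$.

\begin{Def}
A set $E\subset\Omega$ is \emph{critical} if:
\begin{enumerate}
\item $E=\{\varphi<0\}$ for a smooth function $\varphi$ on $\widehat\Omega$, such that $0$ is a regular value of $\varphi$ and of its restrictions to the faces and to the corner;
\item $\Sigma=\{\varphi=0\}\cap\Omega$ has constant mean curvature $H=\dv_\Sigma\nu$, where $\nu$ is the outer normal of $E$, and meets $\partial\Omega$ orthogonally in $\{r>0\}$.
\end{enumerate}
\end{Def}

For a critical set, $\nu$ is smooth on $\{\varphi=0\}\subset\widehat\Omega$, and the second fundamental form of $\Sigma$ satisfies $|A|\leq C/r$. Let $d$ be the signed distance to $\Sigma$, negative in $E$. Then $|d|$ is comparable to $r|\varphi|$, and
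\begin{equation}\label{eq: tube}
\big|\{|d|<t\}\cap\{r<\rho\}\big|\leq Ct\rho^{N-1},\qquad\forall t,\rho>0 .
\end{equation}
Let $\cH(\Sigma)$ be the Hilbert space of functions on $\Sigma$ for which
\begin{equation*}
\|f\|^2=\int_\Sigma\big(|\nabla f|^2+r^{-2}f^2\big)
\end{equation*}
is finite. Functions which are smooth up to the boundary and vanish near $\{r=0\}$ are dense in it. The trace inequality on dyadic annuli gives $\int_{\partial\Sigma}f^2\leq C\|f\|^2$. Hence the quadratic forms
\begin{equation*}
Q^0(f)=\int_\Sigma\big(|\nabla f|^2-|A|^2f^2\big),\qquad Q(f)=Q^0(f)-\int_{\partial\Sigma}\II(\nu,\nu)f^2
\end{equation*}
are bounded on $\cH(\Sigma)$.

\begin{Def}
A critical set is \emph{strictly stable} if $Q(f)\geq c\|f\|^2$ for all $f\in\cH(\Sigma)$ with $\int_\Sigma f=0$.
\end{Def}

\subsubsection{Quoted results}

Consider a smooth variation of a critical set, supported in $\{r>0\}$, which keeps $\partial\Sigma$ on $\partial\Omega$ and has normal velocity $f$. Then the second derivative of $F\mapsto P(F)-H|F|$ along this variation is $Q(f)$; see \cite{RV,SZ98}. Recall also that for each $e\in\R^N$ the function $\langle\nu,e\rangle$ is annihilated by $\Delta_\Sigma+|A|^2$.

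We shall need the following standard consequence of the density estimates and $\eps$-regularity theorems for almost minimisers. We refer to \cite[Part III]{Ma} for interior points and to \cite{GJ,DM,JP} for boundary points.

\begin{thm}\label{thm: regularity}
Suppose that $P(E_j)\leq P(F)+\Lambda|F\triangle E_j|$ for all $F\subset\Omega$, with $\Lambda$ independent of $j$, and that $E_j\to E$ in $L^1$. Then the closures of the interfaces of $E_j$ converge to that of $E$ in the Hausdorff distance. Near any point where the latter is a smooth hypersurface, orthogonal to $\partial\Omega$ if the point lies on $\partial\Omega$, they are eventually $C^1$ hypersurfaces and converge in $C^1$ up to the boundary.
\end{thm}

\section{From stability to local minimality}\label{sec: criterion}

The purpose of this section is to establish the following criterion.

\begin{prop}\label{prop: criterion}
Let $E$ be a strictly stable critical set. In the conical case, assume in addition that there is a smooth unit vector field $Z_0$ on $\R^N\setminus\{0\}$, homogeneous of degree $0$, such that on the face $\{r=0\}$ of $\widehat\Omega$:
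\begin{enumerate}
\item[(i)] $Z_0=\nu$ along $\{\varphi=0\}$;
\item[(ii)] $\langle Z_0,n(0)\rangle=0$ along the corner;
\item[(iii)] $r\dv Z_0$ is the product of $\varphi$ and a positive smooth function.
\end{enumerate}
Then $E$ is a strict local minimiser.
\end{prop}

In the smooth case, results of this kind are known \cite{MR,AFM,JP}. We use the penalisation method of Cicalese--Leonardi \cite{CL} and Acerbi--Fusco--Morini \cite{AFM}. The conical point is controlled by a sub-calibration in the sense of De Philippis--Paolini \cite{DP}, which we extend to the whole domain in Section \ref{subsec: field}. The proof is completed in Section \ref{subsec: penalisation}.

\subsection{An extension of the unit normal}\label{subsec: field}

\begin{lem}\label{lem: field}
Under the assumptions of Proposition \ref{prop: criterion}, there is a smooth map $Z\colon\widehat\Omega\to\R^N$ such that $|Z|\leq1$, $|Z|=1$ near $\{\varphi=0\}$, $Z=\nu$ on $\Sigma$, $\langle Z,n\rangle=0$ on $\partial\Omega$, and
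\begin{equation}\label{eq: divergence}
\sgn(d)\,(\dv Z-H)\geq(c_0r^{-2}-C_0)\,|d|
\end{equation}
for some constants $c_0,C_0>0$.
\end{lem}

\begin{proof}
We first look for a smooth $Z_1$ such that $Z_1=Z_0$ on $\{r=0\}$, $Z_1=\nu$ on $\{\varphi=0\}$, and $\langle Z_1,n\rangle=0$ on the lift of $\partial\Omega$. These conditions are preserved by partitions of unity, so the problem is local. Near a point lying on all three hypersurfaces, take coordinates which include $r$, $\varphi$ and a defining function $\beta$ of the lift of $\partial\Omega$, and put
\begin{equation*}
Y=Z_0|_{r=0}+\nu|_{\varphi=0}-\nu|_{r=\varphi=0},\qquad Z_1=Y-\big(\langle Y,n\rangle n\big)\big|_{\beta=0}.
\end{equation*}
By (i), $Y$ satisfies the first two conditions. The term subtracted from it vanishes on $\{r=0\}$ by (ii), and on $\{\varphi=0\}$ by orthogonality. The other points are treated in the same way, omitting the irrelevant terms.

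Let $Z$ be the product of $Z_1/|Z_1|$ with a cutoff function which equals $1$ near $\{r=0\}\cup\{\varphi=0\}$ and is supported in $\{Z_1\neq0\}$. As $Z$ is a unit extension of $\nu$, we have $\dv Z=H$ on $\Sigma$. The function $r(\dv Z-H)$ is smooth on $\widehat\Omega$, so it is the product of $\varphi$ and a smooth function. By (iii), this function is positive on $\{r=0\}$. Since $|d|$ is comparable to $r|\varphi|$, we obtain \eqref{eq: divergence}.
\end{proof}

Let $F\subset\Omega$ have finite perimeter, with reduced boundary $\partial^*F$ and outer normal $\nu_F$. We apply the divergence theorem to $Z$ on $F$ and on $E$. The origin does not contribute because $Z$ is bounded, and we find
\begin{equation}\label{eq: identity}
\begin{aligned}
P(F)-P(E)-H(|F|-|E|)&=\mathcal R(F),\\
\text{where}\quad\mathcal R(F)&=\int_{\partial^*F\cap\Omega}\big(1-\langle Z,\nu_F\rangle\big)+\int_{F\triangle E}\sgn(d)(\dv Z-H).
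\end{aligned}
\end{equation}

Let $\Phi_t$ be the flow of $Z$, which preserves $\overline\Omega\cap\{r>0\}$ for short times, and let $\Sigma_\rho=\overline\Sigma\cap\{r\geq\rho\}$. Suppose that, in a thin tube swept out by $\Phi_t(\Sigma_\rho)$, the set $F$ is the region below the graph $\{\Phi_{u(X)}(X)\}$ of a function $u$ which is small in $C^1$. Along $\Sigma$, set
\begin{equation*}
W=\nabla_\nu Z,\qquad V=\partial_\nu\dv Z .
\end{equation*}
On the graph we have $Z-\nu_F=\nabla u+uW+\mathcal O(u^2+|\nabla u|^2)$ and $1-\langle Z,\nu_F\rangle=\frac12|Z-\nu_F|^2$. The contribution of the tube to $\mathcal R(F)$ is therefore
\begin{equation}\label{eq: expansion}
\frac12\int_{\Sigma_\rho}\big(|\nabla u+uW|^2+Vu^2\big)+o(1)\int_{\Sigma_\rho}\big(|\nabla u|^2+u^2\big),
\end{equation}
where $o(1)\to0$ as $\|u\|_{C^1}\to0$ with $\rho$ fixed. Comparing with the second variation formula, we get
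\begin{equation}\label{eq: Q via Z}
Q(f)=\int_\Sigma\big(|\nabla f+fW|^2+Vf^2\big)
\end{equation}
for smooth $f$ vanishing near $\{r=0\}$. Since $|W|\leq Cr^{-1}$ and $|V|\leq Cr^{-2}$, this extends to all $f\in\cH(\Sigma)$. Note also that $V\geq c_0r^{-2}-C_0$, by \eqref{eq: divergence}.

\subsection{Proof of the criterion}\label{subsec: penalisation}

\begin{proof}[Proof of Proposition \ref{prop: criterion}]
Put $D(F)=\int_{F\triangle E}|d|$, so that $\mathcal R\geq-C_0D$. If the proposition fails, there are sets $F_j\to E$ with $|F_j|=|E|$, $P(F_j)\leq P(E)$ and $D(F_j)>0$. Let $\Lambda=|H|+C_0+1$, and let $E_j$ minimise
\begin{equation*}
F\mapsto P(F)+\Lambda\big||F|-|E|\big|+\Lambda\big|D(F)-D(F_j)\big|
\end{equation*}
among all subsets of $\Omega$. Testing with $F_j$ shows that the minimum is at most $P(E)$. By \eqref{eq: identity},
\begin{equation}\label{eq: penalised}
\mathcal R(E_j)+\big||E_j|-|E|\big|+\Lambda\big|D(E_j)-D(F_j)\big|\leq0 .
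\end{equation}
In particular $\Lambda|D(E_j)-D(F_j)|\leq C_0D(E_j)$, whence $0<D(E_j)\leq\Lambda D(F_j)$. Write $D(E_j)=\delta_j^2$. Then $\delta_j\to0$ and $E_j\to E$ in $L^1$. From \eqref{eq: divergence} and \eqref{eq: penalised} we also get
\begin{equation}\label{eq: bounds}
\big||E_j|-|E|\big|+c_0\int_{E_j\triangle E}r^{-2}|d|\leq C_0\delta_j^2 .
\end{equation}
This prevents concentration at the conical point:
\begin{equation}\label{eq: no concentration}
\int_{(E_j\triangle E)\cap\{r<2\rho\}}|d|\leq C\rho^2\delta_j^2,\qquad\big|(E_j\triangle E)\cap\{r<2\rho\}\big|\leq C\rho\,\delta_j
\end{equation}
for $\rho<1$. The second bound follows from the first and from \eqref{eq: tube}, by splitting the set according to whether $|d|<\delta_j$ or not.

Fix a small $\rho>0$. The sets $E_j$ satisfy the assumption of Theorem \ref{thm: regularity}. Hence for large $j$ their interfaces are graphs over $\Sigma_\rho$ of functions $u_j\to0$ in $C^1$, and the rest of the interface and of $E_j\triangle E$ lies in $\{r<2\rho\}$. There both integrands in $\mathcal R$ are non-negative, by \eqref{eq: divergence}. Since $\mathcal R(E_j)\leq0$, the expression \eqref{eq: expansion} is non-positive for $u=u_j$.

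Set $f_j=u_j/\delta_j$. The definition of $\delta_j$, together with \eqref{eq: bounds} and \eqref{eq: no concentration}, gives
\begin{equation*}
\int_{\Sigma_\rho}f_j^2=2+\mathcal O(\rho^2)+o(1),\qquad\int_{\Sigma_\rho}f_j=\mathcal O(\rho)+o(1)
\end{equation*}
as $j\to\infty$. By \eqref{eq: expansion}, the $f_j$ are bounded in $W^{1,2}(\Sigma_\rho)$. A diagonal subsequence converges to a function $f$, weakly in $W^{1,2}(\Sigma_\rho)$ and strongly in $L^2(\Sigma_\rho)$ for every small $\rho$. The limit satisfies
\begin{equation*}
\int_\Sigma f^2=2,\qquad\int_\Sigma f=0,\qquad\int_{\Sigma_\rho}\big(|\nabla f+fW|^2+Vf^2\big)\leq0 .
\end{equation*}
As $V\geq c_0r^{-2}-C_0$ and $|W|\leq Cr^{-1}$, letting $\rho\to0$ shows that $f\in\cH(\Sigma)$. Then $Q(f)\leq0$ by \eqref{eq: Q via Z}, which contradicts strict stability.
\end{proof}

\section{Quadratic cones}\label{sec: cones}

This section collects the properties of the model for Theorem \ref{thm: singular}. We deform the cone to a hypersurface of constant mean curvature in Section \ref{subsec: cmc}, construct the vector field $Z_0$ in Section \ref{subsec: subcalibration}, and determine the zero modes of the half-cone in Section \ref{subsec: zero modes}.

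Fix $p,q\geq4$ and put $a=p-1$, $b=q-1$ and $m=a+b=N-2\geq6$. We write the points of $\R^p\times\R^q$ as
\begin{equation*}
(x,y)=(s\,\omega,t\,\omega'),\qquad s=r\cos\theta,\quad t=r\sin\theta,\quad(\omega,\omega')\in\Sp^{a}\times\Sp^{b},\quad\theta\in[0,\tfrac\pi2],
\end{equation*}
and set $e_\theta=r^{-1}\partial_\theta$. For any function $\alpha(r,\theta)$,
\begin{equation}\label{eq: polar divergence}
r\dv(\cos\alpha\,e_\theta+\sin\alpha\,\partial_r)=(m+1-\partial_\theta\alpha)\sin\alpha+\big(h(\theta)+r\partial_r\alpha\big)\cos\alpha,
\end{equation}
where $h(\theta)=b\cot\theta-a\tan\theta$. The only zero $\theta_*$ of $h$ is given by $\tan^2\theta_*=b/a$, and $h'(\theta_*)=-2m$. The cone $\mathbf C=\{\theta=\theta_*\}$ is minimal, with $|A|^2=m/r^2$.

\subsection{A deformation with constant mean curvature}\label{subsec: cmc}

Invariant hypersurfaces of constant mean curvature have been studied extensively, notably by Hsiang--Teng--Yu \cite{HTY}. We only need a local statement. Given a hypersurface $\{\theta=\Theta(r)\}$, define $\chi(r)$ by $r\Theta'=\tan\chi$. Its unit normal is
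\begin{equation*}
\nu=\cos\chi\,e_\theta-\sin\chi\,\partial_r=(-\sin\vartheta\,\omega,\ \cos\vartheta\,\omega'),\qquad\vartheta=\Theta+\chi .
\end{equation*}

\begin{lem}
There is a function $\Theta$, analytic near $r=0$, such that $\{\theta=\Theta(r)\}$ has constant mean curvature $3m+2$ and
\begin{equation*}
\Theta=\theta_*-r+\mathcal O(r^2),\qquad\chi=-r+\mathcal O(r^2).
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eq: polar divergence} with $\alpha=-\chi(r)$, we have to solve
\begin{equation*}
r\Theta'=\tan\chi,\qquad r\chi'=h(\Theta)-(m+1)\tan\chi-\frac{(3m+2)\,r}{\cos\chi}.
\end{equation*}
The right-hand sides are analytic and vanish at $(r,\Theta,\chi)=(0,\theta_*,0)$. Their Jacobian in $(\Theta,\chi)$ at this point has characteristic polynomial $\lambda^2+(m+1)\lambda+2m$, so none of its eigenvalues is a positive integer. By the theorem of Briot--Bouquet, such a system has a unique analytic solution through this point. Comparing the terms of order $r$ gives $\Theta'(0)=\chi'(0)=-1$.
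\end{proof}

For small $\eps\geq0$ we set
\begin{equation*}
M_\eps=\{\theta=\Theta(\eps r)\}.
\end{equation*}
This hypersurface is defined in any given ball once $\eps$ is small. It has mean curvature $(3m+2)\eps$, and $M_0=\mathbf C$. Along $M_\eps$, the angle of the normal is
\begin{equation}\label{eq: angle}
\vartheta=\theta_*-2\eps r+\mathcal O(\eps^2r^2).
\end{equation}

\subsection{A strict sub-calibration}\label{subsec: subcalibration}

Sub-calibrations of these cones are known \cite{DP,DM14}. We need one whose divergence vanishes to exactly first order, and the following explicit choice will do.

\begin{lem}\label{lem: subcalibration}
Let $\mu=\frac{m+1}2$. The unit vector field
\begin{equation*}
Z_0=\frac{\mu\,e_\theta-h\,\partial_r}{\sqrt{\mu^2+h^2}}
\end{equation*}
is smooth on $\R^N\setminus\{0\}$, equals $e_\theta$ on $\mathbf C$, and is tangent to $\{x_1=0\}$. Moreover, $r\dv Z_0$ is the product of $\sin^2\theta-\sin^2\theta_*$ and a positive smooth function.
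\end{lem}

\begin{proof}
After multiplication by $\sin\theta\cos\theta$, the numerator becomes
\begin{equation*}
\tfrac{\mu}{2}\,r\nabla(\sin^2\theta)+m(\sin^2\theta-\sin^2\theta_*)\,\partial_r,
\end{equation*}
which is smooth and nowhere zero. The field is invariant under $\mathrm O(p)\times\mathrm O(q)$, hence tangent to $\{x_1=0\}$. Applying \eqref{eq: polar divergence} with $\tan\alpha=-h/\mu$ gives
\begin{equation*}
r\dv Z_0=\mu\sin\alpha\;\frac{\mu^2+h^2+h'}{\mu^2+h^2}.
\end{equation*}
Here $\sin\alpha$ is a positive smooth multiple of $\sin^2\theta-\sin^2\theta_*$. The fraction tends to $1-\frac1b$ and $1-\frac1a$ at the ends of $(0,\frac\pi2)$. Since $a,b\geq3$, we have $\sqrt{a(a-1)}\geq a-\frac59$ and $\sqrt{b(b-1)}\geq b-\frac59$, so
\begin{align*}
\mu^2+h^2+h'&=\tfrac{(m-1)^2}4+b(b-1)\cot^2\theta+a(a-1)\tan^2\theta-2ab\\
&\geq\tfrac{(m-1)^2}4+2\big(a-\tfrac59\big)\big(b-\tfrac59\big)-2ab=\tfrac{(m-1)^2}4-\tfrac{10m}9+\tfrac{50}{81}.
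\end{align*}
The last expression is increasing for $m\geq6$, and equals $\frac{65}{324}$ at $m=6$.
\end{proof}

\subsection{The zero modes of the half-cone}\label{subsec: zero modes}

Let $S_0=\mathbf C\cap\{x_1>0,\ r<1\}$, and let $\Gamma=\mathbf C\cap\{x_1>0,\ r=1\}$ be its link. The translations parallel to $\{x_1=0\}$ define the subspace
\begin{equation*}
\mathcal K=\{\langle\nu,e\rangle\mid e\perp e_1\}\subset\cH(S_0).
\end{equation*}

\begin{lem}\label{lem: zero modes}
There is a decomposition $\cH(S_0)=\mathcal K\oplus\cH'\oplus\R w$ into closed subspaces, orthogonal with respect to $Q^0$, such that:
\begin{enumerate}
\item[(i)] $\mathcal K\oplus\cH'$ is the space of functions with mean zero;
\item[(ii)] $Q^0$ vanishes on $\mathcal K$, and $Q^0(f)\geq c\|f\|^2$ for all $f\in\cH'$.
\end{enumerate}
\end{lem}

\begin{proof}
The Neumann eigenfunctions of $\Gamma$ are spanned by the products of spherical harmonics which are even in $\omega_1$. The first two eigenvalues are $0$ and $m$, and the second eigenspace is spanned by $\omega_2,\dots,\omega_p,\omega'_1,\dots,\omega'_q$. Expanding in eigenfunctions reduces $Q^0$ to the forms
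\begin{equation*}
Q_\lambda(f)=\int_0^1\Big(f'^2+\frac{\lambda-m}{r^2}f^2\Big)r^m\,\diff r .
\end{equation*}
Thus $Q^0$ is coercive on the sum of the modes with $\lambda>m$. For the other modes we use Hardy's inequality
\begin{equation*}
\int_0^1f'^2r^m\,\diff r\geq\frac{(m-1)^2}4\int_0^1f^2r^{m-2}\,\diff r\qquad\text{if }f(1)=0 .
\end{equation*}
As $(m-1)^2>4m$, both $Q_m$ and $Q_0$ are coercive on the hyperplane $\{f(1)=0\}$. The constants lie in the kernel of $Q_m$, and they account for $\mathcal K$.

It remains to treat the radial functions. Let $\gamma\in(-\frac{m-1}2,0)$ be the larger root of $\gamma^2+(m-1)\gamma+m=0$, and put
\begin{equation*}
w=\frac{r^2-2\gamma^{-1}r^\gamma}{3m+2}.
\end{equation*}
Then $w>0$, $w\in\cH(S_0)$, $w'(1)=0$ and $(\Delta+|A|^2)w=1$. Hence $Q^0(w,f)=-\int f$ for all $f$, and in particular $Q^0(w)<0$. If $f$ is radial with mean zero and $\tau=f(1)/w(1)$, then
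\begin{equation*}
Q^0(f)=Q^0(f-\tau w)+\tau^2|Q^0(w)|\geq c\big(\|f-\tau w\|^2+\tau^2\big)\geq c\|f\|^2 .
\end{equation*}
We may therefore take for $\cH'$ the functions with mean zero whose components with $\lambda=m$ vanish at $r=1$.
\end{proof}

\section{Singular local minimisers}\label{sec: singular}

We now prove Theorem \ref{thm: singular}. In Section \ref{subsec: domain} we construct a smooth convex domain which meets $M_\eps$ orthogonally and has $\II(\nu,\nu)=\mathcal O(\eps^2)$. Section \ref{subsec: stability} proves strict stability, Section \ref{subsec: uniform} makes the domain uniformly convex when $p=q$, and Section \ref{subsec: conclusion} concludes. In the first two parts, all constants are independent of $\eps$.

\subsection{Construction of the domain}\label{subsec: domain}

We begin with a convex function whose Hessian degenerates exactly in the direction normal to $\mathbf C$. Choose a smooth function $\kappa\geq0$ on $[0,\frac\pi2]$ which equals $1$ near the ends, vanishes only at $\theta_*$, has $\kappa''(\theta_*)>0$, and satisfies
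\begin{equation*}
\int_0^{\theta_*}(\kappa-1)\cos\theta\,\diff\theta=\int_{\theta_*}^{\pi/2}(\kappa-1)\sin\theta\,\diff\theta=0 .
\end{equation*}
The positive function
\begin{equation*}
g(\theta)=\cos(\theta-\theta_*)+\int_{\theta_*}^\theta\sin(\theta-\theta')\kappa(\theta')\,\diff\theta'
\end{equation*}
solves $g''+g=\kappa$ with $g(\theta_*)=1$ and $g'(\theta_*)=0$. The two integral conditions say that $g'(0)=g'(\frac\pi2)=0$. So $g$ is even about both ends, and $\Psi_0=r^2g(\theta)^2$ is smooth on $\R^N\setminus\{0\}$.

In the $(s,t)$-plane, the Hessian of $\Psi_0$ is
\begin{equation*}
2\,\nabla(rg)\otimes\nabla(rg)+2g\kappa\,e_\theta\otimes e_\theta,
\end{equation*}
which is non-negative with determinant $4g^3\kappa$. The remaining eigenvalues of $\nabla^2\Psi_0$ are $\partial_s\Psi_0/s$ and $\partial_t\Psi_0/t$. They are positive, because $\Psi_0(s,t)$ is convex, even in each variable, and has positive definite Hessian on the axes. Hence the least eigenvalue of $\nabla^2\Psi_0$ is comparable to $(\theta-\theta_*)^2$. Along $\mathbf C$ it is simple with eigenvector $\nu$, and $\partial_\nu\Psi_0=0$ there.

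Let $\mathcal A=\{\frac12\leq\Psi_0\leq2\}$, and fix the constant
\begin{equation}\label{eq: K}
K=4(p+2)\cot\theta_* .
\end{equation}

\begin{lem}\label{lem: Psi}
There is a family of smooth functions $\Psi$ on $\mathcal A$, depending smoothly on small $\eps\geq0$ and equal to $\Psi_0-1$ for $\eps=0$, such that $\nabla^2\Psi\geq\eps^2\,\mathrm{Id}$ on $\mathcal A$, while along $M_\eps$
\begin{equation*}
\Psi=r^2-1-\eps Kx_1^2+\mathcal O(\eps^2),\qquad\partial_\nu\Psi=0,\qquad\nabla^2\Psi(\nu,\nu)\leq C\eps^2 .
\end{equation*}
\end{lem}

\begin{proof}
Let $\eta(\theta)$ be a cutoff function with small support, equal to $1$ near $\theta_*$. On the part of $\mathcal A$ where $\eta\neq0$, let $\tau$ be the signed distance to $M_\eps$ and $\Pi$ the nearest point projection. Put $F=\Psi_0-1-\eps Kx_1^2$ and
\begin{align*}
F_1&=F-\eta\Big(\tau\,(\partial_\nu F)\circ\Pi+\tfrac12\tau^2\,\big(\nabla^2F(\nu,\nu)\big)\circ\Pi\Big),\\
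F_2&=r^2-\eta\,\tau\,(\partial_\nu r^2)\circ\Pi .
\end{align*}
These functions depend smoothly on $\eps$, and reduce to $\Psi_0-1$ and $r^2$ at $\eps=0$. In particular $\nabla^2F_2\geq\mathrm{Id}$ for small $\eps$. Along $M_\eps$ we have
\begin{equation*}
F_1=F,\qquad\partial_\nu F_1=\partial_\nu F_2=0,\qquad\nabla^2F_1(\nu,\nu)=0 .
\end{equation*}

Let $\lambda_\eps$ be the least eigenvalue of $\nabla^2F_1$. Outside a fixed small neighbourhood of $\mathbf C$, it is positive for small $\eps$. Inside this neighbourhood it is simple, so it depends smoothly on the point and on $\eps$. At a point of $M_\eps$, the normal $\nu$ is within $\mathcal O(\eps)$ of a corresponding unit eigenvector. Therefore
\begin{equation*}
\lambda_\eps=\nabla^2F_1(\nu,\nu)+\mathcal O(\eps^2)=\mathcal O(\eps^2)\qquad\text{on }M_\eps .
\end{equation*}
The function $\lambda_\eps-\lambda_0$ is thus $\mathcal O(\eps^2)$ on $M_\eps$, and its gradient is $\mathcal O(\eps)$. It follows that
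\begin{equation*}
\lambda_\eps\geq c(\theta-\theta_*)^2-C\eps|\theta-\theta_*|-C\eps^2\geq-C_1\eps^2
\end{equation*}
for some constant $C_1$. We set $\Psi=F_1+(C_1+1)\eps^2F_2$. Its expansion along $M_\eps$ follows from $g(\Theta(\eps r))=1+\mathcal O(\eps^2)$.
\end{proof}

We extend $\Psi$ by negative values to $\{\Psi_0<\frac12\}$. For small $\eps>0$, the set $U=\{\Psi<2\eps^2\}$ is star-shaped and its boundary is positively curved, so $U$ is convex. Our domain will be the set $\{\Psi<0,\ x_1>0\}$ with its edge rounded off. To do the rounding, let
\begin{equation*}
\psi(u)=\exp(\eps^{-2}-u^{-1})\quad\text{for }u>0,\qquad\psi(u)=0\quad\text{for }u\leq0,
\end{equation*}
so that $\psi(\eps^2)=1$. Let $\ell$ be a smooth, positive, convex, radial function on $\R^p$ which equals $|x|$ for $|x|\geq\frac12\cos\theta_*$. We define
\begin{equation*}
G=\ell(x)\,\psi(\Psi)-x_1,\qquad\Omega=\{X\in U\mid G(X)<0\}.
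\end{equation*}

\begin{lem}\label{lem: domain}
For small $\eps>0$, the function $G$ is convex on $U$, and $\Omega$ is a bounded convex domain with smooth boundary. It coincides with $\{x_1>0\}$ near $0$, and $\partial\Omega$ meets $M_\eps\setminus\{0\}$ orthogonally.
\end{lem}

\begin{proof}
Where $\Psi\leq0$ the function $G$ is linear. Where $0<\Psi<2\eps^2$ we have $\psi''/\psi'\geq\frac18\eps^{-4}$. Using $|\nabla\ell|\leq1$ and $\ell\geq c$, we obtain for any vector $v$
\begin{equation*}
\nabla^2G(v,v)\geq\psi'(\Psi)\Big(\ell\,\eps^2|v|^2+\tfrac18\ell\,\eps^{-4}(\partial_v\Psi)^2-2|v|\,|\partial_v\Psi|\Big)\geq0 .
\end{equation*}
The function $G$ is positive near $\partial U$, because $\psi(2\eps^2)$ is large, and it is negative somewhere in $U$. So $0$ is a regular value of $G$, and the assertions about the shape of $\Omega$ follow.

At the points of $M_\eps\cap U$ where $\Psi\geq0$, the norm $|x|$ is close to $\cos\theta_*$. Hence near $M_\eps\setminus\{0\}$ we have
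\begin{equation}\label{eq: defining function}
G=|x|\,\widetilde G,\qquad\widetilde G=\psi(\Psi)-\omega_1 .
\end{equation}
The function $\omega_1$ is locally constant along the straight lines normal to $M_\eps$. Together with $\partial_\nu\Psi=0$, this gives
\begin{equation}\label{eq: normal derivatives}
\partial_\nu\widetilde G=0,\qquad\nabla^2\widetilde G(\nu,\nu)=\psi'(\Psi)\,\nabla^2\Psi(\nu,\nu)
\end{equation}
along $M_\eps$. The first identity is the orthogonality.
\end{proof}

Consequently,
\begin{equation}\label{eq: E}
E=\{X\in\Omega\mid\varphi(X)<0\},\qquad\varphi=\sin^2\theta-\sin^2\Theta(\eps r),
\end{equation}
is a critical set with interface $\Sigma=M_\eps\cap\Omega$.

\subsection{Strict stability}\label{subsec: stability}

We use $(r,\omega,\omega')$ as coordinates on $M_\eps$. In this part, $\partial_r$ denotes the corresponding coordinate vector field on $M_\eps$. We have $\partial_r\Psi\geq c$ on $M_\eps\cap\mathcal A$. Let us first ignore the rounding and consider
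\begin{equation*}
S_\eps=M_\eps\cap\{x_1>0,\ \Psi<0\}=\{\omega_1>0,\ 0<r<r_0(\omega)\}.
\end{equation*}
By Lemma \ref{lem: Psi}, $r_0$ depends smoothly on $(\eps,\omega)$, and
\begin{equation}\label{eq: r0}
r_0=1+\tfrac12\eps K\cos^2\theta_*\,\omega_1^2+\mathcal O(\eps^2).
\end{equation}
The next computation is the key step of the proof.

\begin{lem}\label{lem: translations}
Let $e=(\xi,\zeta)\in\R^p\times\R^q$ with $\xi_1=0$, and let $f_e=\langle\nu,e\rangle$. Then on $S_\eps$,
\begin{equation*}
Q^0(f_e)=\eps\,|\Gamma|\sin2\theta_*\Big(\frac{|\xi|^2}p+\frac{|\zeta|^2}q\Big)+\mathcal O(\eps^2|e|^2).
\end{equation*}
\end{lem}

\begin{proof}
We have $f_e=-\sin\vartheta\,\langle\xi,\omega\rangle+\cos\vartheta\,\langle\zeta,\omega'\rangle$. This is a bounded Jacobi field with $|\nabla f_e|\leq C|e|/r$, so $Q^0(f_e)=\int_{\partial S_\eps}f_e\,\partial_nf_e$, where $n$ is the outer conormal. The part of the boundary in $\{x_1=0\}$ does not contribute, since $f_e$ is even in $x_1$. On $\{r=r_0\}$, \eqref{eq: r0} gives
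\begin{equation*}
n=\partial_r-\eps K\omega_1\nabla^{\Sp}\omega_1+\mathcal O(\eps^2),
\end{equation*}
where $\nabla^{\Sp}$ is the gradient on the unit sphere $\Sp^a$. The derivative of $\langle\xi,\omega\rangle$ along $\nabla^{\Sp}\omega_1$ is $-\omega_1\langle\xi,\omega\rangle$. Using \eqref{eq: angle}, we find
\begin{equation*}
\partial_nf_e=\eps\big(2\cos\theta_*-K\sin\theta_*\,\omega_1^2\big)\langle\xi,\omega\rangle+2\eps\sin\theta_*\langle\zeta,\omega'\rangle+\mathcal O(\eps^2|e|).
\end{equation*}
The averages over $\Gamma$ of $\langle\xi,\omega\rangle^2$, $\omega_1^2\langle\xi,\omega\rangle^2$ and $\langle\zeta,\omega'\rangle^2$ are $\frac{|\xi|^2}p$, $\frac{|\xi|^2}{p(p+2)}$ and $\frac{|\zeta|^2}q$. The mixed terms average to zero. Hence
\begin{equation*}
\frac{Q^0(f_e)}{\eps|\Gamma|}=\Big(\frac{K\sin^2\theta_*}{p+2}-\sin2\theta_*\Big)\frac{|\xi|^2}p+\sin2\theta_*\frac{|\zeta|^2}q+\mathcal O(\eps|e|^2),
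\end{equation*}
and the choice \eqref{eq: K} gives the result.
\end{proof}

\begin{lem}\label{lem: coercive}
For small $\eps>0$ and all $f\in\cH(S_\eps)$,
\begin{equation*}
Q^0(f)\geq c\,\eps\|f\|^2-C\Big(\int_{S_\eps}f\Big)^2 .
\end{equation*}
\end{lem}

\begin{proof}
Identify $S_0$ with $S_\eps$ through the map $(r,\omega,\omega')\mapsto(r\,r_0(\omega),\omega,\omega')$. The pulled-back metric, measured against that of $S_0$, and the function $r^2|A|^2$ depend smoothly on $\eps$, uniformly up to $r=0$. Therefore the form $Q^0$ of $S_\eps$ becomes
\begin{equation*}
B_\eps=B_0+\eps\dot B+\mathcal O(\eps^2)
\end{equation*}
in the norm of bounded forms on $\cH(S_0)$, where $B_0$ is the form of Lemma \ref{lem: zero modes}. The pull-back of $f_e$ differs by $\mathcal O(\eps|e|)$ from the corresponding element of $\mathcal K$, which lies in the kernel of $B_0$. So Lemma \ref{lem: translations} says that $\dot B$ is positive definite on $\mathcal K$.

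Write $f=f_{\mathcal K}+f'+\tau w$ as in Lemma \ref{lem: zero modes}. Then
\begin{equation*}
B_\eps(f)\geq c\|f'\|^2-C\tau^2+c\,\eps\|f_{\mathcal K}\|^2-C\eps\big(\|f'\|+|\tau|\big)\|f\|-C\eps^2\|f\|^2 .
\end{equation*}
For small $\eps$, Young's inequality yields $B_\eps(f)\geq c\,\eps\|f\|^2-C\tau^2$. Finally,
\begin{equation*}
|\tau|\leq C\Big|\int_{S_0}f\Big|\leq C\Big|\int_{S_\eps}f\Big|+C\eps\|f\|,
\end{equation*}
and the lemma follows.
\end{proof}

\begin{prop}\label{prop: stable}
For small $\eps>0$, the critical set \eqref{eq: E} is strictly stable.
\end{prop}

\begin{proof}
By \eqref{eq: defining function}, $\Sigma=\{\omega_1>0,\ 0<r<r_1(\omega)\}$, where $r_1$ is determined by $\psi(\Psi)=\omega_1$. Since $\psi(\eps^2)=1$, we have $0<r_1-r_0\leq C\eps^2$. Let $T=\Sigma\setminus S_\eps$, and let $f\in\cH(\Sigma)$ have mean zero. The one-dimensional Sobolev inequality along the curves $\frac12\leq r\leq r_1$ gives
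\begin{equation}\label{eq: sup}
\int_{\{\omega_1>0\}}\ \sup_{r_0\leq r\leq r_1}f^2\ \diff\omega\,\diff\omega'\leq C\|f\|^2 .
\end{equation}
Consequently,
\begin{equation*}
\int_Tf^2\leq C\eps^2\|f\|^2,\qquad\Big|\int_{S_\eps}f\Big|=\Big|\int_Tf\Big|\leq C\eps^2\|f\| .
\end{equation*}

We next estimate the boundary term. On the part of $\partial\Sigma$ in $\{x_1=0\}$ we have $\II=0$. The rest is the level set $\{r=r_1\}$ of $\widetilde G$ in $M_\eps$, whose area element is at most $C\,|\nabla\widetilde G|\,(\partial_r\widetilde G)^{-1}\,\diff\omega\,\diff\omega'$. Moreover $\partial_r\widetilde G=\psi'(\Psi)\,\partial_r\Psi\geq c\,\psi'(\Psi)$. By \eqref{eq: normal derivatives} and Lemma \ref{lem: Psi},
\begin{equation*}
\II(\nu,\nu)=\frac{\nabla^2\widetilde G(\nu,\nu)}{|\nabla\widetilde G|}\leq C\eps^2\,\frac{\psi'(\Psi)}{|\nabla\widetilde G|}.
\end{equation*}
Together with \eqref{eq: sup}, this gives $\int_{\partial\Sigma}\II(\nu,\nu)f^2\leq C\eps^2\|f\|^2$. Applying Lemma \ref{lem: coercive} on $S_\eps$, we conclude that
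\begin{equation*}
Q(f)\geq c\,\eps\,\|f\|_{\cH(S_\eps)}^2+\int_T|\nabla f|^2-C\eps^2\|f\|^2\geq(c\,\eps-C\eps^2)\|f\|^2 .\qedhere
\end{equation*}
\end{proof}

\subsection{Uniform convexity}\label{subsec: uniform}

The domain $\Omega$ has a flat face containing the singular point. When $p=q$, this face can be bent without losing smoothness or orthogonality, by means of the following function.

\begin{lem}\label{lem: bending}
Suppose that $p=q$. There is a smooth function $k$ near $0\in\R^N$, invariant under $\mathrm O(p)\times\mathrm O(q)$, such that $k=3|x|^2+|y|^2+\mathcal O(r^4)$ and $\partial_\nu(k/|x|)=0$ along $\{\theta=\Theta(r)\}$.
\end{lem}

\begin{proof}
For an invariant function $k$, let $Lk$ be the restriction to $\{\theta=\Theta(r)\}$ of
\begin{equation*}
s\,\partial_\nu(k/s)=\partial_\nu k+\frac{\sin\vartheta}{s}\,k .
\end{equation*}
We regard it as a function of $r$. Put $u=t^2+s^2$ and $v=t^2-s^2$. As $\theta_*=\frac\pi4$, along the hypersurface we have $u=r^2$ and
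\begin{gather*}
v=-2r^3+\mathcal O(r^4),\qquad\frac{\sin\vartheta}s=\frac1r-3+\mathcal O(r),\\
\partial_\nu u=-2r\sin\chi=2r^2+\mathcal O(r^3),\qquad\partial_\nu v=2r\sin(\Theta+\vartheta)=2r+\mathcal O(r^3).
\end{gather*}
For every $j\geq1$, the functions $L(u^j)$ and $L(u^{j-1}v)$ are therefore analytic in $r$, with
\begin{equation*}
L(u^j)=r^{2j-1}\big(1+(2j-3)r+\mathcal O(r^2)\big),\qquad L(u^{j-1}v)=r^{2j-1}\big(2-2r+\mathcal O(r^2)\big).
\end{equation*}
Taking $j=1$ gives $L(2u-v)=\mathcal O(r^3)$, and $2u-v=3|x|^2+|y|^2$. For $j\geq2$ the vectors $(1,2j-3)$ and $(2,-2)$ are independent. We can thus remove the terms of orders $2j-1$ and $2j$ inductively, by adding a combination of $u^j$ and $u^{j-1}v$.

By Borel's lemma, there is a smooth function $k_1$ of $(u,v)$ with the required leading term such that $Lk_1$ vanishes to infinite order at $r=0$. Since $\partial_\nu(\theta-\Theta)=(r\cos\chi)^{-1}$, the function
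\begin{equation*}
k=k_1-\eta(\theta)\,\big(\theta-\Theta(r)\big)\,r\cos\chi(r)\,(Lk_1)(r)
\end{equation*}
satisfies $Lk=0$ for small $r$, where $\eta$ is a cutoff function equal to $1$ near $\frac\pi4$ and supported in $(0,\frac\pi2)$. The correction and all its derivatives vanish to infinite order at the origin, so $k$ is smooth.
\end{proof}

Let $k_\eps(X)=\eps^{-2}k(\eps X)$. We fix $\eps>0$ so small that $\nabla^2k_\eps>0$ on $\overline U$ and Proposition \ref{prop: stable} applies. For $\sigma\geq0$, set
\begin{equation*}
\Omega_\sigma=\{X\in U\mid G(X)+\sigma k_\eps(X)<0\}.
\end{equation*}

\begin{prop}\label{prop: uniform}
For small $\sigma>0$, the domain $\Omega_\sigma$ is smooth and uniformly convex, its boundary is tangent to $\{x_1=0\}$ at $0$, and $\{\varphi<0\}\cap\Omega_\sigma$ is a strictly stable critical set.
\end{prop}

\begin{proof}
The assertions about the domain follow from Lemma \ref{lem: domain} and $\nabla^2k_\eps>0$. Near $M_\eps\setminus\{0\}$, a defining function of $\Omega_\sigma$ is $\widetilde G+\sigma k_\eps/|x|$. Its derivative in the direction $\nu$ vanishes by \eqref{eq: normal derivatives} and Lemma \ref{lem: bending}, so the set is critical.

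In the coordinates $(r,\omega,\omega')$, the restriction of this defining function to $M_\eps$ is smooth up to $r=0$, where it equals $-\omega_1$. For $\sigma=0$ it has $0$ as a regular value. Hence the closures of $M_\eps\cap\Omega$ and $M_\eps\cap\Omega_\sigma$ in $[0,\infty)\times\Sp^a\times\Sp^b$ are related by diffeomorphisms which preserve $\{r=0\}$ and tend smoothly to the identity as $\sigma\to0$. Their bi-Lipschitz constants for the induced metric tend to $1$. The bounded functions $r^2|A|^2$ and $\II(\nu,\nu)$ converge uniformly. It follows that the pull-backs of $Q$ and of $f\mapsto\int f$ converge in norm on $\cH(\Sigma)$. Strict stability is an open condition for this convergence.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec: conclusion}

\begin{proof}[Proof of Theorem \ref{thm: singular}]
Take the domain of Lemma \ref{lem: domain}, or that of Proposition \ref{prop: uniform} if $p=q$, and let $E=\{\varphi<0\}$. This set is critical and strictly stable, by Propositions \ref{prop: stable} and \ref{prop: uniform}. On the face $\{r=0\}$ we have $\varphi=\sin^2\theta-\sin^2\theta_*$, and $n(0)=-e_1$. Lemma \ref{lem: subcalibration} therefore provides the vector field required by Proposition \ref{prop: criterion}, and $E$ is a strict local minimiser. Its interface is part of $M_\eps$, so it is smooth away from the origin, and its tangent cone there is $\mathbf C\cap\{x_1\geq0\}$.
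\end{proof}

\section{Stable annuli}\label{sec: annuli}

In this section we prove Theorem \ref{thm: annulus}. The model is a cylinder spanning a slab, which is stable below the Plateau--Rayleigh length \cite{At,Vo} and has the translations along the slab as zero modes. We show in Section \ref{subsec: unduloid} that these modes become positive on a suitable piece of an unduloid. In Section \ref{subsec: enclosing} we enclose this piece in a convex domain.

\subsection{A piece of an unduloid}\label{subsec: unduloid}

Let $m=N-2\geq1$, and let $\rho(z)$ solve
\begin{equation*}
\frac{m}{\rho\sqrt{1+\rho'^2}}-\frac{\rho''}{(1+\rho'^2)^{3/2}}=m,\qquad\rho(0)=1-\eps,\quad\rho'(0)=0 .
\end{equation*}
Then $\rho=1-\eps\cos(\sqrt m\,z)+\mathcal O(\eps^2)$ in $C^2$ on bounded intervals. Set $L=\frac{3\pi}{4\sqrt m}$. For small $\eps>0$ we have $|\rho'|<1$ on $[-1,L]$, and
\begin{equation}\label{eq: signs}
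\rho''(0)>0,\qquad\rho'(L)>0,\qquad\rho''(L)<0 .
\end{equation}
For $\delta\in[0,1]$, the hypersurface
\begin{equation*}
\Sigma^\delta=\{(\rho(z)\,\omega,z)\mid\omega\in\Sp^m,\ -\delta<z<L\}\subset\R^{N-1}\times\R
\end{equation*}
has constant mean curvature $m$. For $\delta=0$ it runs from the neck of the unduloid to a point beyond the inflection of its profile.

\begin{lem}\label{lem: unduloid}
If $\eps>0$ is small, and $\delta>0$ is small depending on $\eps$, then there is $c>0$ such that $Q^0(f)\geq c\|f\|^2$ for all $f\in W^{1,2}(\Sigma^\delta)$ with mean zero.
\end{lem}

\begin{proof}
The conclusion is an open condition in $\delta$, so it suffices to prove it for $\delta=0$. By Rellich's theorem, it is then enough to show that $Q^0(f)>0$ for every $f\neq0$ with mean zero. Write $f=f_0(z)+f_1$, where $f_1$ has mean zero on each sphere $\{z=\mathrm{const}\}$. Then $Q^0(f)=Q^0(f_0)+Q^0(f_1)$, and $f_0$ has mean zero on $\Sigma^0$.

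For $\eps=0$, the form $Q^0(f_0)$ is a positive multiple of $\int_0^L(f_0'^2-mf_0^2)\,\diff z$. This is coercive on functions with mean zero, because $\pi^2/L^2=\frac{16}9m>m$. It remains coercive for small $\eps$.

To treat $f_1$, let $T$ be the unit tangent to the meridians and let $v=(1+\rho'^2)^{-1/2}$. The functions $v\,\omega_i$ are components of $\nu$, hence Jacobi fields, so $\Delta v=(m\rho^{-2}-|A|^2)\,v$. The Poincar\'e inequality on $\Sp^m$, followed by an integration by parts, gives
\begin{align*}
Q^0(f_1)&\geq\int_{\Sigma^0}\Big((\partial_Tf_1)^2+\big(m\rho^{-2}-|A|^2\big)f_1^2\Big)\\
&=\int_{\Sigma^0}v^2\big(\partial_T(f_1/v)\big)^2+\int_{\partial\Sigma^0}\frac{\partial_nv}{v}\,f_1^2,
\end{align*}
where $n$ is the outer conormal. Now $v'=-v^3\rho'\rho''$ vanishes at $z=0$, and is positive at $z=L$ by \eqref{eq: signs}. So both terms are non-negative, and they vanish together only if $f_1=0$.
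\end{proof}

\subsection{The enclosing domain}\label{subsec: enclosing}

\begin{proof}[Proof of Theorem \ref{thm: annulus}]
Fix $\eps$ and $\delta$ as in Lemma \ref{lem: unduloid}. By \eqref{eq: signs}, we may assume that $\rho'(-\delta)<0$. In a plane with coordinates $(\varrho,z)$, the inequalities
\begin{equation*}
-\delta-\rho'(-\delta)\big(|\varrho|-\rho(-\delta)\big)<z<L-\rho'(L)\big(|\varrho|-\rho(L)\big)
\end{equation*}
define a bounded convex quadrilateral, symmetric about the $z$-axis. Two of its sides lie on the normal lines to the profile $\{(\rho(z),z)\mid-\delta\leq z\leq L\}$ at its endpoints, and the other two are their mirror images. Since $|\rho'|<1$, the distance from each of the two normal lines is strictly monotone along the profile. Hence the open profile lies inside the quadrilateral, and its endpoints are interior points of the two sides.

Replace each of these two sides by a circular arc of radius $R$, tangent to it from the inside at the corresponding endpoint, and do the same for their mirror images. For large $R$, the open profile still lies inside the resulting convex region. Round off the four corners in small neighbourhoods, keeping the symmetry and the positivity of the curvature. Rotating about the $z$-axis produces a smooth, bounded, uniformly convex domain $\Omega\subset\R^N$.

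The hypersurface $\Sigma=\Sigma^\delta$ meets $\partial\Omega$ orthogonally and separates $\Omega$ into two components. Let $E$ be the one meeting the axis. Along $\partial\Sigma$ the normal $\nu$ is tangent to the meridians of $\partial\Omega$, so $\II(\nu,\nu)=1/R$. By Lemma \ref{lem: unduloid} and the trace inequality, $E$ is strictly stable once $R$ is large. It is then a strict local minimiser, by Proposition \ref{prop: criterion}.

Finally, $\overline\Sigma$ is diffeomorphic to $\Sp^{N-2}\times[0,1]$. Its normal takes opposite values at antipodal points of the neck $\{z=0\}$, so it is not a Lipschitz graph in any direction.
\end{proof}

\small
\addcontentsline{toc}{section}{References}

\begin{thebibliography}{99}

\bibitem{AFM} E.~Acerbi, N.~Fusco and M.~Morini, \emph{Minimality via second variation for a nonlocal isoperimetric problem}, Comm. Math. Phys. \textbf{322} (2013).

\bibitem{At} M.~Athanassenas, \emph{A variational problem for constant mean curvature surfaces with free boundary}, J. Reine Angew. Math. \textbf{377} (1987).

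\bibitem{CL} M.~Cicalese and G.~P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. \textbf{206} (2012).

\bibitem{DM14} G.~De Philippis and F.~Maggi, \emph{Sharp stability inequalities for the Plateau problem}, J. Differential Geom. \textbf{96} (2014).

\bibitem{DM} G.~De Philippis and F.~Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. \textbf{216} (2015).

\bibitem{DP} G.~De Philippis and E.~Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova \textbf{121} (2009).

\bibitem{GMT} E.~Gonzalez, U.~Massari and I.~Tamanini, \emph{On the regularity of boundaries of sets minimizing perimeter with a volume constraint}, Indiana Univ. Math. J. \textbf{32} (1983).

\bibitem{Gr} M.~Gr\"uter, \emph{Boundary regularity for solutions of a partitioning problem}, Arch. Ration. Mech. Anal. \textbf{97} (1987).

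\bibitem{GJ} M.~Gr\"uter and J.~Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa \textbf{13} (1986).

\bibitem{HTY} W.-Y. Hsiang, Z.-H. Teng and W.-C. Yu, \emph{New examples of constant mean curvature immersions of $(2k-1)$-spheres into Euclidean $2k$-space}, Ann. of Math. \textbf{117} (1983).

\bibitem{Je} D.~Jerison, \emph{The two hyperplane conjecture}, arXiv:1809.10759.

\bibitem{JP} V.~Julin and G.~Pisante, \emph{Minimality via second variation for microphase separation of diblock copolymer melts}, J. Reine Angew. Math. \textbf{729} (2017).

\bibitem{Ma} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MN1} K.~Marshall-Stevens and G.~Niu, \emph{Isoperimetry by stretching}, arXiv:2603.12363.

\bibitem{MN2} K.~Marshall-Stevens and G.~Niu, \emph{Isoperimetry of singular CMC hypersurfaces}, arXiv:2610.13423.

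\bibitem{MR} F.~Morgan and A.~Ros, \emph{Stable constant-mean-curvature hypersurfaces are area minimizing in small $L^1$ neighborhoods}, Interfaces Free Bound. \textbf{12} (2010).

\bibitem{Niu} G.~Niu, \emph{Existence of singular isoperimetric regions}, arXiv:2302.06910.

\bibitem{Nu} I.~Nunes, \emph{On stable constant mean curvature surfaces with free boundary}, Math. Z. \textbf{287} (2017).

\bibitem{Ros05} A.~Ros, \emph{The isoperimetric problem}, in: Global theory of minimal surfaces, Clay Math. Proc. \textbf{2}, 2005.

\bibitem{Ros08} A.~Ros, \emph{Stability of minimal and constant mean curvature surfaces with free boundary}, Mat. Contemp. \textbf{35} (2008).

\bibitem{RV} A.~Ros and E.~Vergasta, \emph{Stability for hypersurfaces of constant mean curvature with free boundary}, Geom. Dedicata \textbf{56} (1995).

\bibitem{SZ98} P.~Sternberg and K.~Zumbrun, \emph{A Poincar\'e inequality with applications to volume-constrained area-minimizing surfaces}, J. Reine Angew. Math. \textbf{503} (1998).

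\bibitem{SZ99} P.~Sternberg and K.~Zumbrun, \emph{On the connectivity of boundaries of sets minimizing perimeter subject to a volume constraint}, Comm. Anal. Geom. \textbf{7} (1999).

\bibitem{SZ17} P.~Sternberg and K.~Zumbrun, \emph{A singular local minimizer for the volume constrained minimal surface problem in a nonconvex domain}, arXiv:1711.00200.

\bibitem{Vo} T.~I. Vogel, \emph{Stability of a liquid drop trapped between two parallel planes}, SIAM J. Appl. Math. \textbf{47} (1987).

\bibitem{WX} G.~Wang and C.~Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. \textbf{374} (2019).

\end{thebibliography}

\end{document}
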